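\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\newtheorem{remark}[lemma]{Remark}

\title{Free lines on hypersurfaces in characteristic $p$: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beheshti, Mukhopadhyay and Riedl give conditions under which a smooth hypersurface of degree $d \leq p+1$ in characteristic $p$ contains a free line, is separably rationally connected, and has an irreducible space of lines of the expected dimension. We give a short proof, with slightly better bounds, based on one dimension count for parametrized lines. We also show that the assertion about the space of lines is false when $d=p+1$ and $p \geq 5$. We prove everything else in their theorem, and we replace the false assertion by a correct one.
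\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over an algebraically closed field $k$ of characteristic $p>0$. A rational curve $\varphi\colon \PP^1 \to X$ is \emph{free} if $\varphi^*T_X$ is globally generated, and $X$ is \emph{separably rationally connected} if $\varphi^*T_X$ is ample for some $\varphi$. A smooth Fano variety need not contain any free rational curve \cite{WW}, but one may hope that hypersurfaces behave better.

\begin{question}\label{ques}
Are all smooth Fano hypersurfaces over $k$ separably rationally connected?
\end{question}

Tian \cite{Tian} shows that a smooth Fano complete intersection of dimension at least $3$ is separably rationally connected as soon as it contains a free rational curve. The answer to Question \ref{ques} is yes for a general hypersurface \cite{CZ,Zhu}, and for every smooth hypersurface of index at least $2$ whose degree $d$ is less than $p$ \cite{STZ}. Beheshti, Mukhopadhyay and Riedl \cite[Theorem 1.2]{BMR} take up the degrees $d \leq p+1$ by studying the space $F_1(X)$ of lines on $X$. They adapt the characteristic $0$ method of Beheshti and Riedl \cite{BR}. Over $\mathbb{C}$, Yu \cite{Yu} has since proved that $F_1(X)$ is irreducible of the expected dimension for every smooth $X \subset \PP^n$ with $d \leq n-2$, by an argument that relies on generic smoothness.

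Our purpose is to give a simpler proof of the theorem of \cite{BMR}, in the following form. We omit the trivial case $d=1$, and the empty set has dimension $-1$.

\begin{theorem}\label{thm:main}
Let $X=V(f) \subset \PP^n$ be a smooth hypersurface of degree $d \geq 2$, with $n \geq 2d-1$. Assume that either
\begin{enumerate}
\item $d \leq p$, or
\item $d=p+1$, and some linear combination of the partial derivatives of $f$ defines a hypersurface whose singular locus has dimension $s \leq n-2d+1$.
\end{enumerate}
Then $X$ contains a free line and is separably rationally connected.

Assume also that $n \geq 2d$ and, in case (2), that $s \leq n-2d$. Then exactly one irreducible component of $F_1(X)$ sweeps out $X$, and it has the expected dimension $2n-d-3$. This component is all of $F_1(X)$ in case (1), and in case (2) when $p \leq 3$.
\end{theorem}

In \cite{BMR} the first part is stated with $s \leq n-2d$, and the second with $n \geq 2d+1$ and $s \leq n-2d-2$, so our hypotheses are a little weaker. However, \cite{BMR} asserts that in case (2) the space $F_1(X)$ is irreducible of the expected dimension for every $p$. The case $p \geq 5$ of that assertion is the only part of their theorem that we do not prove, and it is false.

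\begin{proposition}\label{prop:counter}
Let $p \geq 5$, $d=p+1$ and $n \geq 2d+1$. There is a smooth hypersurface $X=V(f) \subset \PP^n$ of degree $d$ such that $V(\partial f/\partial x_0)$ is smooth, while $F_1(X)$ is reducible and has dimension greater than $2n-d-3$.
\end{proposition}

The error lies in the proof of \cite[Theorem 2.4]{BMR}. There the derivative of $f$ in the direction of a point of $X$ is treated as a general linear combination of the partial derivatives. The same step is used to produce free lines in case (2), and Lemma \ref{lem:polar} supplies what is missing for that purpose.

We work with the affine cone $M$ of pairs of vectors $(x,y)$ for which $f(x+ty)$ vanishes identically in $t$, as is customary in the circle method (see \cite{BV,Mishra}). A non-free line gives a linear relation among the coefficients of $\nabla f(x+ty)$. When $d \leq p$ we can arrange that this relation involves the top coefficient $\nabla f(y)$. Then $x$ and the relation determine $y$ up to finitely many choices. This one count gives a free line. It also shows that $M$ is normal, and a normal cone is irreducible.

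The two ideas behind the count come from \cite{BR}: one moves the base point along the line \cite[Lemma 2.3]{BR}, and one uses that terms of lower degree cannot enlarge a singular locus \cite[Lemma 2.1]{BR}. See \cite[Section 4]{HL} for a related use of initial forms. Using these ideas on $M$ removes most of the steps in \cite{BR,BMR}. The proof of case (1) needs no general hyperplane section, no ordered basis of linear parts, no analysis of the subvariety swept out by a family of lines, and no appeal to Grothendieck's connectedness theorem. As in \cite{BMR}, Tian's theorem is used to pass from a free line to separable rational connectedness. Apart from this we use only textbook facts. We do not discuss the other results of \cite{BMR}, on $k$-planes, quartics and curves of higher degree.

\textbf{Structure of paper:} Section \ref{sec:lines} contains the dimension count and the whole proof of case (1). Section \ref{sec:p+1} deduces case (2) from the same count and proves Proposition \ref{prop:counter}.

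\section{Lines on hypersurfaces}\label{sec:lines}

Throughout, $X=V(f) \subset \PP^n$ is smooth of degree $d \geq 2$, and $n \geq 3$. Put $E=k^{n+1}$, and let $\hX \subset E$ be the affine cone over $X$. It is irreducible of dimension $n$. Smoothness of $X$ means that the origin is the only common zero of $f$ and $\nabla f$.

\subsection{Background}
For $x,y \in E$, write
\[
f(x+ty)=\sum_{i=0}^{d} f_i(x,y)\,t^i, \qquad \nabla f(x+ty)=\sum_{i=0}^{d-1} G_i(x,y)\,t^i .
\]
The entries of the vector $G_i$ are homogeneous of degree $i$ in $y$. If $H$ is the Hessian matrix of $f$, then
\[
f_0=f(x), \qquad f_d=f(y), \qquad G_{d-1}=\nabla f(y), \qquad G_{d-2}=H(y)x .
\]
Let $M \subset E \times E$ be the subscheme defined by $f_0,\dots,f_d$. Each of its components has dimension at least $2n+1-d$, and the linearly independent pairs in $M$ form a $\GL_2$-bundle over $F_1(X)$. Let $B \subset M$ be the closed subset on which $G_0,\dots,G_{d-1}$ are linearly dependent. We need two standard facts.

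\begin{lemma}\label{lem:free}
If $(x,y) \in M \setminus B$, then $M$ is smooth of dimension $2n+1-d$ at $(x,y)$, and $x$ and $y$ span a free line in $X$.
\end{lemma}

\begin{proof}
The gradient of $f_i$ with respect to $(x,y)$ is $(G_i,G_{i-1})$, where $G_{-1}=G_d=0$. These $d+1$ vectors are independent, which gives the first claim. If $x$ and $y$ were dependent, all the $G_i$ would be multiples of one vector. So they span a line $l \subset X$, and there is an exact sequence
\[
0 \to N_{l/X}(-1) \to \bigl(E/\langle x,y\rangle\bigr) \otimes \cO_l \to \cO_l(d-1) \to 0 .
\]
On global sections the last map is $v \mapsto \sum (G_i \cdot v)\,t^i$, which is onto. Hence $H^1(N_{l/X}(-1))=0$, and $l$ is free.
\end{proof}

\begin{lemma}\label{lem:leading}
Let $h_1,\dots,h_m$ be forms on $E$, possibly zero, of positive degrees $d_1,\dots,d_m$, and let $g_j$ be polynomials with $\deg g_j<d_j$. Then, in $E$,
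\[
\dim \{h_1+g_1=\dots=h_m+g_m=0\} \leq \dim \{h_1=\dots=h_m=0\}.
\]
\end{lemma}

\begin{proof}
Call the left set $Z_1$ and the right set $Z_0$. Homogenizing the $h_j+g_j$ with a new variable $z$ gives a cone $Z \subset E \times \mathbb{A}^1$ whose slice $z=0$ is $Z_0$. Every component of $Z$ contains the origin, so $\dim Z \leq \dim Z_0+1$. The part of $Z$ where $z \neq 0$ is isomorphic to $Z_1 \times \mathbb{G}_m$.
\end{proof}

\subsection{Results}
For a nonempty open set $U \subset \hX$, let $M_U$ and $B_U$ be the open subsets of $M$ and $B$ where $x \in U$. For $x \in E$, put
\[
c(x)=\dim \{y \in E : H(y)x=0\}.
\]
When $d \leq p$ the function $c$ plays no role, and the reader may take $U=\hX$ and $e=0$ below.

\begin{theorem}\label{thm:count}
Let $e \geq 0$. Suppose that $d \leq p$, or that $d=p+1$ and $c \leq e+2$ on $U$. Then
\[
\dim B_U \leq n+d-1+e .
\]
\end{theorem}

\begin{proof}
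Let $(x,y) \in B_U$. There is a nonzero linear functional $\lambda$ on the polynomials in $t$ of degree at most $d-1$ that kills every entry of $\nabla f(x+ty)$. Expanding around $t=\tau \in k$ and applying $\lambda$, we get
\[
\sum_{i=0}^{d-1} a_i(\tau)\, G_i(x+\tau y,\,y)=0,
\qquad
a_i(\tau)=\lambda\bigl((t-\tau)^i\bigr)=\sum_{j=0}^{i} \binom{i}{j} (-\tau)^{i-j} \lambda(t^j).
\]
For $i<p$ the binomial coefficients are nonzero in $k$, so the polynomial $a_i$ is zero only if $\lambda$ kills $1,t,\dots,t^i$. Thus $a_{d-1} \neq 0$ if $d \leq p$. If $d=p+1$ and $a_{d-1}=\lambda(t^p)-\tau^p\lambda(1)$ is the zero polynomial, then $\lambda(1)=\lambda(t^p)=0$, and so $a_0=0$ and $a_{d-2} \neq 0$.

For all but finitely many $\tau$, the pair $(x',y)=(x+\tau y,y)$ therefore lies in $U \times E$ and satisfies, for some scalars $\alpha_i$, one of the systems
\begin{gather}
f(y)=0, \qquad \nabla f(y)+\sum_{i=0}^{d-2} \alpha_i\, G_i(x',y)=0, \tag{I}\\
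H(y)x'+\sum_{i=1}^{d-3} \alpha_i\, G_i(x',y)=0. \tag{II}
\end{gather}
System (II) is needed only when $d=p+1$. Hence $B_U$ lies in the closure of the set of such pairs, and it is enough to bound the dimension of the set of solutions $(x',\alpha,y)$.

Fix $x' \in U$ and $\alpha$, and apply Lemma \ref{lem:leading} in the variable $y$. System (I) has finitely many solutions, because $X$ is smooth. The solutions of (II) have dimension at most $c(x') \leq e+2$. Letting $x'$ and $\alpha$ vary gives the bounds $n+(d-1)$ and $n+(d-3)+(e+2)$.
\end{proof}

\begin{corollary}\label{cor:lines}
Keep the hypotheses of Theorem \ref{thm:count}.
\begin{enumerate}
\item[(a)] If $n \geq 2d-1+e$, then $X$ contains a free line and is separably rationally connected.
\item[(b)] If $n \geq 2d+e$, then the lines whose affine cone meets $U$ form an irreducible open subset $F_U \subset F_1(X)$ of dimension $2n-d-3$.
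\end{enumerate}
\end{corollary}

\begin{proof}
The scheme $M_U$ contains $U \times \{0\}$, and each of its points $(x,y)$ is joined to $U \times \{0\}$ by the path $\tau \mapsto (x,\tau y)$. So $M_U$ is nonempty and connected. By Theorem \ref{thm:count}, $B_U$ has codimension at least
\[
(2n+1-d)-(n+d-1+e)=n-2d+2-e
\]
in every component of $M_U$.

In (a) this number is positive, so Lemma \ref{lem:free} gives a free line. If $d \geq 3$, then $\dim X \geq 4$ and Tian's theorem applies. If $d=2$, then $X$ is rational, and so is separably rationally connected.

In (b) the number is at least $2$. By Lemma \ref{lem:free}, $M_U$ is then a local complete intersection of dimension $2n+1-d$ that is smooth in codimension $1$. It is therefore normal, by Serre's criterion \cite[II.8.23]{Hartshorne}. Being connected, it is irreducible. The independent pairs in $M_U$ form an open subset of the $\GL_2$-bundle over $F_1(X)$, with image $F_U$. So $F_U$ is open and irreducible of dimension $(2n+1-d)-4$.
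\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in case (1)]
Apply Corollary \ref{cor:lines} with $U=\hX$ and $e=0$, so that $F_U=F_1(X)$. Every point of $X$ lies on a line in $X$, because for fixed $x \in \hX$ the equations $f_1=\dots=f_d=0$ define a cone in $E$ of dimension at least $n+1-d \geq 2$.
\end{proof}

\section{Hypersurfaces of degree $p+1$}\label{sec:p+1}

In this section $d=p+1$. Euler's formula gives $H(y)y=(d-1)\nabla f(y)=0$, and in particular $c \geq 1$ everywhere.

\subsection{Free lines}
The hypothesis of case (2) bounds $c$ at one point of $E$, whereas Theorem \ref{thm:count} requires a bound on an open subset of $\hX$. The next lemma passes from one to the other.

\begin{lemma}\label{lem:polar}
Let $v \in E$. Then $c(x) \leq c(v)$ for general $x \in \hX$.
\end{lemma}

\begin{proof}
Partition $E$ into finitely many smooth, irreducible, locally closed sets $W$ on which $H$ has constant rank. For each $W$, the set
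\[
K=\{(x,y) \in E \times W : H(y)x=0\}
\]
is a vector bundle over $W$ whose fiber $K_y$ contains $y$. Let $\pi\colon K \to E$ be the first projection. We must show that $\dim \pi^{-1}(x) \leq c(v)$ for general $x \in \hX$. This fiber is empty unless the closure of $\pi(K)$ is $E$ or $\hX$.

Suppose the closure is $E$. The function $c$ is the fiber dimension of a family of cones, so it is upper semicontinuous. Hence $\dim K \leq n+1+c(v)$. The proper closed subset $\pi^{-1}(\hX)$ then has dimension at most $n+c(v)$, and the claim follows.

Suppose the closure is $\hX$. Since $c(v) \geq 1$, it suffices to show that $\dim K \leq n+1$. Each $K_y$ is a linear subspace of $\hX$ through $y$, so both $f(x)$ and $\nabla f(y) \cdot x$ vanish on $K$. Differentiating along a tangent vector $(\xi,\eta)$ to $K$ at $(x,y)$ gives
\[
\nabla f(x) \cdot \xi=0, \qquad \nabla f(y) \cdot \xi=-\eta \cdot H(y)x=0 .
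\]
Thus $\nabla f(x)-\nabla f(y)$ annihilates the image of $d\pi$ at $(x,y)$.

Fix $y \in W$ and put $w=\dim W$. The map $\pi$ embeds the diagonal copy of $W$ in $K$, so some $w \times w$ minor of $d\pi$ is nonzero near $(y,y)$. There, a vector that annihilates the image of $d\pi$ is zero as soon as its $n+1-w$ coordinates outside the rows of this minor are zero. Hence the set
\[
\{x \in K_y : \nabla f(x)=\nabla f(y)\}
\]
is cut out in $K_y$ by $n+1-w$ equations near its point $y$. This set is finite by Lemma \ref{lem:leading}, since $f$ vanishes on $K_y$ and $X$ is smooth. Therefore $\dim K_y \leq n+1-w$, that is, $\dim K \leq n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in case (2)]
Let $g=v \cdot \nabla f$ be the given combination of partial derivatives. Its gradient at $y$ is $H(y)v$, so the cone $\{y : H(y)v=0,\ g(y)=0\}$ has dimension $s+1$. Hence $c(v) \leq s+2$. By Lemma \ref{lem:polar}, $c \leq s+2$ on a nonempty open set $U \subset \hX$. Apply Corollary \ref{cor:lines} with $e=\max(s,0)$. Part (a) is the first assertion of the theorem.

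Under the additional hypotheses, part (b) shows that the closure of $F_U$ is a component of $F_1(X)$ of dimension $2n-d-3$. It sweeps out $X$, since every point of $X$ lies on a line as in case (1). Any component that sweeps out $X$ meets the open set $F_U$, and so equals this one. When $p \leq 3$ there are no other components, by Lemma \ref{lem:small} below.
\end{proof}

\subsection{The other components of $F_1(X)$}
It remains to decide whether a component can sweep out a proper subvariety of $X$. For $p \leq 3$ this is ruled out by classical projective geometry. Tangent spaces below are embedded in $\PP^n$.

\begin{lemma}\label{lem:small}
If $d \in \{3,4\}$ and $n \geq 6$, then every component of $F_1(X)$ sweeps out $X$.
\end{lemma}

\begin{proof}
The Gauss map of $X$ is finite. So a hyperplane section of $X$ has finitely many singular points, and for a linear space $L$ of codimension $2$, the section $X \cap L$ is a hypersurface in $L$ that is singular in dimension at most $1$. As $n \geq 6$, the section $X \cap L$ is irreducible.

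Suppose a component $F$ sweeps out $Y \neq X$. For a smooth point $x \in Y$, the lines of $F$ through $x$ form a cone $C_x \subset X \cap T_xY$. Since $\dim F \geq 2n-d-3$,
\[
2n-d-1-\dim Y \leq \dim C_x \leq \dim (X \cap T_xY) \leq n-3 .
\]
This forces $d=4$, $\dim Y=n-2$ and $X \cap T_xY=C_x \subset Y$.

Let $\cL$ be the closure of the family of spaces $T_xY$, and let $T$ be the union of its members. Since $x$ is a singular point of $X \cap T_xY$, we have $\dim \cL \geq n-3$. The hypersurfaces $X \cap L$ form a flat family over $\cL$, so all of them lie in $Y$. Thus $X \cap T=Y$, and $T \neq \PP^n$. It follows that $T$ is an irreducible hypersurface with infinitely many members of $\cL$ through a general point. They all lie in the tangent hyperplane to $T$ at that point, so $T$ is a hyperplane.

A general plane in $T$ now cuts $Y$ in a smooth quartic curve $D=V(h)$. The tangent line to $D$ at a point $x$ meets $D$ only at $x$, since a second point would lie in $C_x$ and put the line in $X$. So the divisor $\{(x,z) : \nabla h(x) \cdot z=0\}$ on $D \times D$ is a multiple of the diagonal. But it has degree $4$ on $\{x\} \times D$ and degree $12$ on $D \times \{z\}$, a contradiction.
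\end{proof}

For $p \geq 5$, a Fermat hyperplane section already contains too many lines.

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Let $g$ be a general form of degree $p$ in $x_0,\dots,x_n$, and put
\[
f=x_0\,g+x_1^{p+1}+\dots+x_n^{p+1}.
\]
Then $X$ is smooth, because it is smooth for $g=x_0^p$.

The derivative $\partial f/\partial x_0=\partial(x_0g)/\partial x_0$ is a general combination of the monomials of degree $p$ in which the exponent of $x_0$ is not $p-1$. These include $x_0^p$, so $(1:0:\dots:0)$ is not a base point. They also include $x_i^{p-1}x_j$ for all $i \geq 1$ and $j \geq 0$, so being singular at any other given point of $\PP^n$ imposes $n+1$ independent conditions. Hence $V(\partial f/\partial x_0)$ is smooth.

The section $X_0=X \cap V(x_0)$ is the Fermat hypersurface in $\PP^{n-1}$, and it contains lines because $n-1>d$. We recall the well-known count of these lines. Since
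\[
(a+tb)^{p+1}=a^{p+1}+t\,a^pb+t^p\,ab^p+t^{p+1}b^{p+1},
\]
the scheme $F_1(X_0)$ is locally defined by four equations in a Grassmannian of dimension $2n-4$. As $d \geq 6$, we obtain
\[
\dim F_1(X) \geq \dim F_1(X_0) \geq 2n-8>2n-d-3 .
\]
By Theorem \ref{thm:main}, $F_1(X)$ also has a component of dimension $2n-d-3$, so it is reducible.
\end{proof}

\begin{remark}
The irreducibility assertion of \cite{BMR} becomes true for all $p$ if ``some linear combination'' is replaced by ``every nonzero linear combination''. Indeed, if $n \geq 2d$ and all of these are singular in dimension at most $n-2d$, then Corollary \ref{cor:lines}(b) applies with $U=\hX \setminus \{0\}$ and $e=n-2d$.
\end{remark}

\end{document}
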